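\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\numberwithin{equation}{section}

\newcommand{\X}{\mathbf{X}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\begin{center}
\large
A short proof of compactness for flat chains in Banach spaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}

We give a short, self-contained proof of Adams's compactness theorem for flat
chains in a Banach space with coefficients in a normed group. Only polyhedral
chains are sliced or coned, and only convex piecewise affine functions are used
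to slice them.

\bigskip\bigskip

The compactness theorem of Federer and Fleming [FF] dates from 1960, and Fleming
[FL] carried it over to chains with group coefficients in 1966; see also White
[WB]. These proofs deform a chain onto a cubical lattice in $\R^n$. In 2004,
Adams [AD] proved the theorem in an arbitrary Banach space $\X$, with
coefficients in a complete normed abelian group $\G$, by induction on the
dimension of the chains. Related theories have since been developed by Ambrosio
and Wenger [AW] and by De Pauw and Hardt [DH], and Marti [MA, Theorem 3.5] has
recently used such an induction for integral currents modulo $p$ in compact
convex subsets of $\ell^\infty$.

Our purpose is to give a simpler proof of Adams's theorem, with his definitions
and in his generality. We write $\Mb$ for the mass of a flat chain.

\begin{theorem}
\label{main}
A sequence $\{A_j\}$ of flat $k$-chains in $\X$ has a subsequence converging in
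the flat norm, provided that
\begin{enumerate}
\item every ball $\G_d=\{g\in\G:|g|\le d\}$ is compact,
\item all the supports $\spt(A_j)$ lie in one compact set $K\subset\X$, and
\item $\sup_j\,(\Mb(A_j)+\Mb(\partial A_j))\le q<\infty$.
\end{enumerate}
\end{theorem}

We keep the geometric idea of [AD]: cut a chain into small pieces, replace each
piece by the cone over its boundary, and apply induction to the boundaries. In
[AD] these operations are performed on general flat chains, and most of the work
goes into making that possible. It takes estimates on full simplices,
restrictions by Lipschitz functions, lower-semicontinuity of polyhedral mass, an
Eilenberg inequality for flat chains, a localization of the flat norm, and an
extension of cones to the completion.

Three observations let us do without all of these. First, $K$ may be assumed
convex. Every function we cut by is then the distance to a convex set, so it is
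a supremum of affine functions, and for a finite maximum of affine functions the
slicing inequality is just the definition of mass. Second, a polyhedral sequence
that realizes the mass of a flat chain has no mass to spare, and so it
concentrates on the support without any modification. One cut therefore reduces
the theorem to a statement about polyhedral chains near $K$. Third, that
statement can be proved for the flat norm computed inside a fixed bounded convex
set, where coning is evidently Lipschitz. The induction then produces a finite
$\epsilon$-net directly, with no extraction of subsequences.

The first section recalls the definitions. Section 2 contains the cutting lemma,
and Section 3 the reduction to polyhedral chains. We estimate cones in Section 4
and prove the theorem in Section 5. No result of [AD] is assumed. Besides basic
measure theory and the algebra of polyhedral chains, we use the Hahn--Banach
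theorem and Mazur's theorem that the closed convex hull of a compact subset of a
Banach space is compact. Other borrowed ideas are credited where they appear.

\section{Preliminaries}

A \emph{$k$-cell} is a compact convex $k$-dimensional polyhedron in $\X$. A
\emph{polyhedral $k$-chain} is a finite sum $P=\sum g_i[\sigma_i]$ of oriented
$k$-cells with coefficients in $\G$, modulo addition of coefficients, reversal
of orientation, and subdivision. Thus $P$ amounts to a piecewise constant
$\G$-valued function, defined up to null sets, on finitely many oriented
$k$-planes. We always take the $g_i$ nonzero and the $\sigma_i$
nonoverlapping, and we set $\spt(P)=\bigcup\sigma_i$. The boundary $\partial$ is
the usual one, with $\partial=0$ on $0$-chains.

We write $B(x,r)$ for a closed ball, $d_L$ for the distance to a nonempty set
$L$, and $L_r=\{d_L\le r\}$.

\subsection{Mass}

\begin{definition}
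The \emph{volume} of a point is $1$, and that of a $k$-cell, $k\ge1$, is
\begin{equation}
\label{volume}
v(\sigma)=\sup_{f\in\X^*,\ \|f\|\le1}\ \int_{\R} v(\sigma\cap\{f=t\})\,dt,
\end{equation}
where only the sections of dimension $k-1$ are counted. The \emph{mass} of $P$
is $M(P)=\sum|g_i|\,v(\sigma_i)$, and $N(P)=M(P)+M(\partial P)$.
\end{definition}

By scaling, it makes no difference to require $\|f\|=1$, as [AD] does. The next
lemma identifies $v$ with the volume known as Gromov's mass$^*$ [GR]. Here
$\mathcal{L}^k$ is Lebesgue measure.

\begin{lemma}
\label{det}
\emph{(Volume)}
If $\sigma$ is a $k$-cell and $k\ge1$, then
$v(\sigma)=\sup\mathcal{L}^k(f(\sigma))$, where $f=(f_1,\dots,f_k)$ ranges over
the $k$-tuples in the unit ball of $\X^*$.
\end{lemma}

\begin{proof}
For $k=1$ this is (\ref{volume}). Let $k>1$, fix $f_1$ nonconstant on $\sigma$,
and write $f'=(f_2,\dots,f_k)$. The sections $\sigma_t=\sigma\cap\{f_1=t\}$ are
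parallel, so $\mathcal{L}^{k-1}(f'(\sigma_t))$ is a function of $f'$ times a
function of $t$. The supremum over $f'$ therefore commutes with integration in
$t$. By induction and Fubini's theorem,
\[
\int v(\sigma_t)\,dt=\sup_{f'}\int\mathcal{L}^{k-1}(f'(\sigma_t))\,dt
=\sup_{f'}\mathcal{L}^k(f(\sigma)).
\]
Now take the supremum over $f_1$. A functional that is constant on $\sigma$
contributes zero to both sides of the lemma.
\end{proof}

On each $k$-plane, then, $v$ is a constant multiple of Lebesgue measure. Hence
$\mu_P(E)=\sum|g_i|\,v(\sigma_i\cap E)$ is a Borel measure of total mass $M(P)$
which does not depend on how $P$ is written, and $M$ is subadditive.

\subsection{Flat chains}

The \emph{flat norm} of $P$ is
\begin{equation}
\label{flat}
F(P)=\inf\{M(R)+M(S): P=R+\partial S,\ R \text{ and } S \text{ polyhedral}\}.
\end{equation}
The \emph{flat $k$-chains} form the completion of the polyhedral $k$-chains with
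respect to $F$. Since $F(\partial P)\le F(P)$, the boundary extends to them.

\begin{definition}
The \emph{mass} $\Mb(A)$ of a flat chain $A$ is the least value of
$\liminf M(P_i)$ among polyhedral sequences $P_i\to A$.
\end{definition}

A diagonal argument shows that the least value is attained and that $\Mb$ is
lower-semicontinuous. We will not need the deeper fact that $\Mb=M$ on
polyhedral chains.

\section{Restrictions}

Let $P$ be a polyhedral chain. If $E$ is a finite Boolean combination of closed
half-spaces, then multiplying the coefficients of $P$ by the indicator function
of $E$ gives a polyhedral chain $P\res E$, and
$M(P\res E-P\res E')=\mu_P(E\triangle E')$. Since $\mu_P$ lives in a
finite-dimensional subspace, every Borel set $E$ is a limit of such sets in
$\mu_P$-measure. Passing to the limit defines a flat chain $P\res E$, additive
in $P$ and in $E$, with
\begin{align}
F(P\res E-P\res E')&\le\mu_P(E\triangle E'),\label{rescont}\\
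\Mb(P-P\res E)&\le M(P)-\mu_P(E).\label{resmass}
\end{align}
For balls of almost every radius this is the restriction used in [AD], which is
obtained from one particular approximation of this kind on each cell.

\begin{lemma}
\label{cut}
\emph{(Cutting)}
Let $P$ be a polyhedral $k$-chain, let $L$ be a nonempty convex set, and let
$r>0$.
\begin{enumerate}
\item[(a)] There are polyhedral chains $P'$ and $P''$ with $P=P'+P''$ and
\begin{gather*}
\spt(P')\subset\spt(P)\cap L_{3r},\qquad
\spt(P'')\subset\spt(P)\setminus L_r,\\
\mu_{P'}+\mu_{P''}=\mu_P,\qquad
N(P')+N(P'')\le N(P)+\frac2r\,\mu_P(\X\setminus L_r).
\end{gather*}
\item[(b)] $\displaystyle\int_0^r F(P\res\{d_L>t\})\,dt\le(r+1)F(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $d_L$ is convex and $1$-Lipschitz. By the Hahn--Banach theorem, it
is touched from below at each point by a $1$-Lipschitz affine function. Let $u$
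be the maximum of these functions over a finite $\delta$-net of $\spt(P)$. Then
$u\le d_L$ everywhere, and $u\ge d_L-2\delta$ on $\spt(P)$.

For any polyhedral chain $T$, put
\begin{equation}
\label{slice}
\begin{split}
\langle T,t\rangle&=\partial(T\res\{u\le t\})-(\partial T)\res\{u\le t\}\\
&=(\partial T)\res\{u>t\}-\partial(T\res\{u>t\}).
\end{split}
\end{equation}
We claim that
\begin{equation}
\label{coarea}
\int_a^b M(\langle T,t\rangle)\,dt\le\mu_T(\{a<u<b\}).
\end{equation}
Subdivide $T=\sum g_i[\sigma_i]$ so that $u$ agrees on each $\sigma_i$ with one
of the affine functions defining it. For all but finitely many $t$, the chain
$\langle T,t\rangle$ is the sum of the nonoverlapping sections
$g_i[\sigma_i\cap\{u=t\}]$, suitably oriented. Cells on which $u$ is constant
contribute nothing. For the others, apply (\ref{volume}) to
$\sigma_i\cap\{a\le u\le b\}$, and sum over $i$ to get (\ref{coarea}).

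(a) Take $\delta=r/2$. By (\ref{coarea}) there is a $t\in(r,2r)$ with
$M(\langle P,t\rangle)\le\mu_P(\X\setminus L_r)/r$. Set $P'=P\res\{u\le t\}$ and
$P''=P\res\{u>t\}$. The supports are as stated because $d_L-r\le u\le d_L$ on
$\spt(P)$, and the bound on $N$ follows from the two lines of (\ref{slice}).

(b) If $P=R+\partial S$, then
\[
P\res\{u>t\}=R\res\{u>t\}+\langle S,t\rangle+\partial(S\res\{u>t\}).
\]
Thus $F(P\res\{u>t\})\le M(R)+M(S)+M(\langle S,t\rangle)$. Integrating, using
(\ref{coarea}), and taking the infimum over $R$ and $S$ gives (b) with $u$ in
place of $d_L$. By (\ref{rescont}), the integrands are right-continuous in $t$,
are bounded by $M(P)$, and converge to $F(P\res\{d_L>t\})$ as $\delta\to0$.
\end{proof}

Inequality (b) is the standard device for restricting flat chains; compare
[FL, Lemma (2.1)] and [AW, Section 2.2].

\section{Supports}

Let $A$ be a flat chain and let $x\in\X$. Choose polyhedral chains $P_i$ with
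$\sum F(P_i-A)<\infty$. Applying Lemma \ref{cut}(b) to $P_{i+1}-P_i$ with
$L=\{x\}$ and summing over $i$, we see that
\[
A\res B(x,t)=\lim_i P_i\res B(x,t)
\]
exists for almost every $t>0$. For the same reason, two such sequences give the
same limit for almost every $t$. Using open balls instead affects only countably
many $t$.

\begin{definition}
The \emph{support} $\spt(A)$ consists of the points $x$ such that
$A\res B(x,t)\ne0$ for arbitrarily small radii $t$ outside the exceptional null
set.
\end{definition}

The following proposition reduces the theorem to polyhedral chains.

\begin{proposition}
\label{approx}
Let $K$ be a nonempty compact convex set, and let $A$ be a flat $k$-chain with
$\spt(A)\subset K$ and $\Mb(A)+\Mb(\partial A)\le q$. For every $\eta>0$ there
is a polyhedral chain $P$ with
\[
\spt(P)\subset K_\eta,\qquad N(P)\le q+1,\qquad F(P-A)\le\eta.
\]
\end{proposition}

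We first show that mass-realizing sequences concentrate on the support. Studying
the measures of such a sequence goes back to [FL, Section 4], and such sequences
are trimmed in [AW, Section 2.4], where the ambient set is compact. The nested
sets at the end of our proof are modeled on Adams's argument that a nonzero
chain has nonempty support.

\begin{lemma}
\label{conc}
\emph{(Concentration)}
Let $P_i$ be polyhedral chains with $\sum F(P_i-A)<\infty$ and
$M(P_i)\to\Mb(A)<\infty$. Then $\mu_{P_i}(E_0)\to0$ for every closed set $E_0$
disjoint from $\spt(A)$.
\end{lemma}

\begin{proof}
For each $\epsilon>0$ there is a $\gamma>0$ such that, for all large $i$ and all
Borel sets $E$,
\begin{equation}
\label{nowaste}
F(P_i\res E)<\gamma\quad\Longrightarrow\quad\mu_{P_i}(E)<\epsilon.
\end{equation}
Otherwise, along a subsequence, there would be sets $W_i$ with
$P_i\res W_i\to0$ and $\mu_{P_i}(W_i)\ge\epsilon$. Then $P_i-P_i\res W_i\to A$,
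and (\ref{resmass}) would give $\Mb(A)\le\Mb(A)-\epsilon$.

Put $m(E)=\limsup\mu_{P_i}(E)$. This set function is monotone and finitely
subadditive, and (\ref{nowaste}) gives it two further properties.

(i) \emph{Each $x\notin\spt(A)$ is the center of a ball with $m(B(x,t))=0$.}
Indeed, $P_i\res B(x,t)\to0$ for almost every small $t>0$, by the definition of
the support.

(ii) \emph{For all $\epsilon,r>0$ there is a compact set $L$ with
$m(\X\setminus L_r)\le\epsilon$.} Choose $n$ so that
$(1+1/r)F(P_i-P_n)<\gamma$ for all $i\ge n$, and let $L$ be a nonempty compact
convex set containing $\spt(P_n)$. For $t>0$ we have $P_n\res\{d_L>t\}=0$. So
Lemma \ref{cut}(b), applied to $P_i-P_n$, gives a $t_i\in(0,r)$ with
$F(P_i\res\{d_L>t_i\})<\gamma$. Now use (\ref{nowaste}).

Suppose that $E$ is closed and $m(E)>0$, and apply (ii) with $\epsilon<m(E)$.
Since $L_r$ is covered by finitely many closed balls of radius $2r$, one of them
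meets $E$ in a closed set on which $m$ is positive. Hence, if $m(E_0)>0$, there
are closed sets $E_0\supset E_1\supset\cdots$ with $m(E_n)>0$ and diameters
tending to zero. As $\X$ is complete, they have a common point $x\in E_0$. Every
ball about $x$ contains some $E_n$, which contradicts (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Choose polyhedral $P_i\to A$ with $M(P_i)\to\Mb(A)$. We can also arrange that
$\limsup N(P_i)\le q$. This is automatic if $k=0$. If $k\ge1$, choose polyhedral
$Q_i\to\partial A$ with $M(Q_i)\to\Mb(\partial A)$, and write
$Q_i-\partial P_i=R_i+\partial S_i$ with $M(R_i)+M(S_i)\to0$. As in [AD], replace
$P_i$ by $P_i+S_i$, whose boundary is $Q_i-R_i$.

Pass to a subsequence with $\sum F(P_i-A)<\infty$, and let $r=\eta/3$. Lemma
\ref{conc} with $E_0=\{d_K\ge r\}$ gives $\mu_{P_i}(\X\setminus K_r)\to0$. Split
$P_i=P_i'+P_i''$ by Lemma \ref{cut}(a) with $L=K$. Then
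$\spt(P_i')\subset K_\eta$, $M(P_i'')\to0$, and $\limsup N(P_i')\le q$. Take
$P=P_i'$ for a large $i$.
\end{proof}

\section{Cones}

The \emph{cone} with vertex $z$ is the homomorphism on polyhedral chains given on
simplices by $C_z\,g[x_0,\dots,x_k]=g[z,x_0,\dots,x_k]$, a degenerate simplex
being zero. It satisfies the usual identity
\begin{equation}
\label{coneid}
P-\partial C_zP=
\begin{cases}
C_z\partial P&\text{if }k\ge1,\\
g[z]&\text{if }k=0,
\end{cases}
\end{equation}
where in the second case $g$ is the sum of the coefficients of $P$.

Let $Y$ be a bounded convex set of diameter $D$. For a polyhedral chain $P$ in
$Y$, define $F_Y(P)$ as in (\ref{flat}), but with $R$ and $S$ required to lie in
$Y$. Then $F_Y$ is subadditive and $F\le F_Y\le M$. The following estimates are
the polyhedral counterparts of those in [AW, Section 2.4].

\begin{lemma}
\label{cone}
\emph{(Cone Estimates)}
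Let $P$ be a polyhedral $k$-chain.
\begin{enumerate}
\item[(a)] If $\spt(P)\subset B(z,\rho)$, then $M(C_zP)\le\rho M(P)$.
\item[(b)] If $z\in Y$ and $\spt(P)\subset Y$, then
$F_Y(C_zP)\le(D+1)F_Y(P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) It suffices to treat a simplex $\sigma=[x_0,\dots,x_k]$. By Lemma \ref{det},
$(k+1)!$ times the volume of its cone is the supremum of the determinants formed
by applying $k+1$ functionals of norm at most $1$ to the vectors
$z-x_0,x_1-x_0,\dots,x_k-x_0$. Expanding along the column of $z-x_0$ gives $k+1$
terms, each at most $\rho\,k!\,v(\sigma)$ in absolute value.

(b) If $P=R+\partial S$ in $Y$, then $C_zP=(C_zR+S)-\partial C_zS$ by
(\ref{coneid}). These chains lie in $Y$, and (a) applies with $\rho=D$.
\end{proof}

\section{Compactness}

It remains to find a finite net for the polyhedral chains close to $K$.

\begin{proposition}
\label{net}
Suppose that the balls $\G_d$ are compact. Let $K$ be a nonempty compact convex
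set and let $Y=K_1$. For all $k\ge0$ and $q,\epsilon>0$, there are an
$\eta\in(0,1)$ and a finite set $\mathcal{Q}$ of polyhedral $k$-chains in $Y$
with the following property. If $P$ is a polyhedral $k$-chain with
$\spt(P)\subset K_\eta$ and $N(P)\le q$, then $F_Y(P-Q)\le\epsilon$ for some
$Q\in\mathcal{Q}$.
\end{proposition}

\begin{proof}
We use induction on $k$. Fix $r\in(0,1)$ with $3rq\le\epsilon/2$, and points
$z_1,\dots,z_n\in K$ such that the balls $B(z_l,r/2)$ cover $K$. Put
$q'=q+2nq/r$. None of these choices depends on $P$.

Let $\spt(P)\subset K_{r/2}$ and $N(P)\le q$. Apply Lemma \ref{cut}(a) to $P$
with $L=\{z_1\}$, then to the remainder $P''$ with $L=\{z_2\}$, and so on. The
balls $B(z_l,r)$ cover $\spt(P)$, so nothing remains after $n$ cuts. Each cut
preserves the total mass of the pieces and raises their total $N$ by at most
$2q/r$. Thus $P=P_1+\dots+P_n$, where
\[
\spt(P_l)\subset\spt(P)\cap B(z_l,3r),\qquad
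\sum_l M(P_l)\le q,\qquad N(P_l)\le q'.
\]
Put $T_l=P_l-\partial C_{z_l}P_l$. By Lemma \ref{cone}(a),
\[
F_Y\Bigl(P-\sum_l T_l\Bigr)\le\sum_l M(C_{z_l}P_l)\le3rq\le\frac\epsilon2.
\]
It is therefore enough to approximate each $T_l$, within $\epsilon/(2n)$ in
$F_Y$, by a member of a finite set $\mathcal{Q}_l$ independent of $P$. We can
then take $\mathcal{Q}=\mathcal{Q}_1+\dots+\mathcal{Q}_n$.

If $k=0$, then $T_l=g_l[z_l]$ with $|g_l|\le q$, by (\ref{coneid}). Take
$\eta=r/2$ and $\mathcal{Q}_l=\{h[z_l]:h\in H\}$, where $H$ is a finite
$\epsilon/(2n)$-net in $\G_q$.

If $k\ge1$, then $T_l=C_{z_l}\partial P_l$. The $(k-1)$-chain $\partial P_l$ is
supported in $\spt(P)$, and $N(\partial P_l)=M(\partial P_l)\le q'$. Let $\eta'$
and $\mathcal{Q}'$ be given by the proposition for $k-1$, $q'$ and
$\epsilon/(2n(D+1))$, where $D$ is the diameter of $Y$. By Lemma \ref{cone}(b),
we may take $\eta=\min(\eta',r/2)$ and $\mathcal{Q}_l=C_{z_l}\mathcal{Q}'$.
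\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Mazur's theorem, we may enlarge $K$ to a nonempty compact convex set. Given
$\epsilon>0$, take $\eta$ and $\mathcal{Q}$ from Proposition \ref{net} for $k$,
$q+1$ and $\epsilon$. We may decrease $\eta$ so that $\eta\le\epsilon$. By
Proposition \ref{approx}, each $A_j$ is within flat distance $\epsilon$ of a
polyhedral chain $P$ in $K_\eta$ with $N(P)\le q+1$. Since $F\le F_Y$, each $A_j$
is within $2\epsilon$ of the finite set $\mathcal{Q}$. Hence $\{A_j\}$ is a
totally bounded subset of a complete metric space, and it has a convergent
subsequence.
\end{proof}

\begin{center}
References
\end{center}

\footnotesize

[AD] T. Adams, Flat chains in Banach spaces, J. Geom. Anal. {\bf 18} (2008),
1--28; arXiv:math/0411309.

[AW] L. Ambrosio and S. Wenger, Rectifiability of flat chains in Banach spaces
with coefficients in $\mathbf{Z}_p$, Math. Z. {\bf 268} (2011), 477--506;
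arXiv:0905.3372.

[DH] T. De Pauw and R. Hardt, Rectifiable and flat $G$ chains in a metric space,
Amer. J. Math. {\bf 134} (2012), 1--69.

[FF] H. Federer and W. Fleming, Normal and integral currents, Ann. of Math.
{\bf 72} (1960), 458--520.

[FL] W. Fleming, Flat chains over a finite coefficient group, Trans. Amer. Math.
Soc. {\bf 121} (1966), 160--186.

[GR] M. Gromov, Filling Riemannian manifolds, J. Differential Geom. {\bf 18}
(1983), 1--147.

[MA] D. Marti, The metric fundamental class of non-orientable manifolds and
manifolds with boundary, preprint (2026), arXiv:2602.23322.

[WB] B. White, The deformation theorem for flat chains, Acta Math. {\bf 183}
(1999), 255--271.

\end{document}
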